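\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\title[Quasi-morphisms for blow-ups of cotangent disk bundles]{Quasi-morphisms and symplectic quasi-states for blow-ups of cotangent disk bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\qm}{\mathbf{q}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\tHam}{\widetilde{\mathrm{Ham}}}
\newcommand{\property}[1]{\par\smallskip\noindent{\bf(#1)}\ }
\newcommand{\step}[1]{\par\smallskip\noindent{\bf Step #1.}\ }
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}

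\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of Lanzat's theorem that the blow-up of a cotangent disk bundle $\DD^*X$ at a point of the zero section carries a non-linear symplectic quasi-state, induced by a homogeneous quasi-morphism on the compactly supported Hamiltonian group. We embed the blow-up in a closed monotone manifold, where the only holomorphic curve to be counted is the line through two points of the exceptional divisor. The proof applies to every closed connected $X$ of even dimension at least four, with no assumption on its homology.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Consider a symplectic manifold $(M,\omega)$, connected but not necessarily closed. ``Compactly supported'' will mean supported in a compact subset of the interior. We write $\phi^t_H$ for the flow of a Hamiltonian $H:[0,1]\times M\to\RR$. The time-one maps of compactly supported Hamiltonians form the group $\Ham_c(M,\omega)$, and such an $H$ also determines an element $\til\phi_H$ of the universal cover $\tHam_c(M,\omega)$. For non-closed $M$, the space $C_{cc}(M)$ consists of the continuous functions $F$ for which $F-\fn_F$ is compactly supported for some constant $\fn_F$.

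On closed manifolds with semi-simple quantum homology, Entov and Polterovich \cite{EP1}, \cite{EP2} built quasi-morphisms and quasi-states out of spectral invariants. McDuff observed that one field summand is enough, and that blow-ups of non-uniruled manifolds have such a summand; see \cite{EP4}, \cite{McD}. Two routes lead from there to non-closed manifolds (see the survey \cite{En}). One can pull a quasi-morphism back from a closed manifold, as Biran, Entov and Polterovich \cite{BEP} did for the ball, or one can rebuild the theory on $M$ itself. Either way, one must then prove that the outcome is non-trivial.

Lanzat \cite{La} followed the second route for blow-ups of certain cotangent disk bundles, and his is the only earlier proof known to me. It develops absolute and relative versions of quantum homology, Floer homology and spectral invariants for convex manifolds, and finds a pair of idempotents compatible with Poincar\'e--Lefschetz duality. Non-triviality comes from computing the pearl homology of a Lagrangian, together with two module structures and two inclusion maps. Descent to $\Ham_c$ comes from a Seidel homomorphism for fibers with boundary. We show that the first route gives the same theorems without these constructions.

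\subsection{Constructions and main results}
We keep the terminology of \cite{La}. A set $U\subset M$ is \emph{\textbf{displaceable}} if $\phi(U)\cap\overline U=\varnothing$ for some $\phi\in\Ham_c(M,\omega)$.

\begin{defn}
A real function $\qm$ on a group is a \textbf{homogeneous quasi-morphism} if $\qm(g^k)=k\qm(g)$ for all $g$ and all $k\in\ZZ$, and its \textbf{defect} $D(\qm):=\sup_{g,h}|\qm(gh)-\qm(g)-\qm(h)|$ is finite.
\end{defn}

\begin{defn}\label{def:qs}
A \textbf{symplectic quasi-state} is a map $\zeta:C_{cc}(M)\to\RR$ subject to five axioms.
\property{Strong quasi-linearity} If $F,G$ are smooth, $\{F,G\}=0$ and $\lambda\in\RR$, then $\zeta(\lambda F+G)=\lambda\zeta(F)+\zeta(G)$.
\property{Monotonicity} If $F\le G$, then $\zeta(F)\le\zeta(G)$.
\property{Normalization} $\zeta(1)=1$.
\property{Vanishing} If $F-\fn_F$ has displaceable support, then $\zeta(F)=\fn_F$.
\property{Symplectic invariance} $\zeta$ is preserved by $\Symp^0_c(M,\omega)$, the identity component of the compactly supported symplectomorphism group.
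\end{defn}

From now on, $X$ is any closed connected manifold of dimension $m=2n$, where $n>1$, and $\DD^*X$ is any closed cotangent disk bundle. Fix a symplectic embedding of the closed ball $B(\delta)=\{\pi|z|^2\le\delta\}\subset\CC^m$ into the interior of $\DD^*X$ such that the preimage of the zero section is $B(\delta)\cap\RR^m$. As usual, the embedding is defined, with the same properties, on a slightly larger ball $B$. The number $\delta$ need not be small. Let $(M,\omega)$ be the corresponding symplectic blow-up, and let $L\cong X\#\RP^m$ be the Lagrangian proper transform of the zero section \cite{Ri}.

\begin{thm}\label{thm:main}
The group $\tHam_c(M,\omega)$ carries a homogeneous quasi-morphism $\qm$ that is not a homomorphism. The formula $\zeta(F)=\fn_F+\qm(\til\phi_{F-\fn_F})$, for smooth $F$, determines a non-linear symplectic quasi-state on $C_{cc}(M)$. Moreover, $D(\qm)\le4\delta$, and the following hold for compactly supported $H$ and $K$.
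\property{Stability} $\qm(\til\phi_H)-\qm(\til\phi_K)\le\int_0^1\max_M(H_t-K_t)\,dt$.
\property{Vanishing} $\qm(\til\phi_H)=0$ if all $H_t$ are supported in one displaceable set.
\property{Lagrangian control} $\int_0^1\min_LH_t\,dt\le\qm(\til\phi_H)\le\int_0^1\max_LH_t\,dt$.
\end{thm}

\begin{thm}\label{thm:descent}
The value $\qm(\til\phi_H)$ depends only on $\phi_H^1$, so $\qm$ is defined on $\Ham_c(M,\omega)$.
\end{thm}

These statements contain Theorems 1.6 and 1.7 of \cite{La}, where $X$ must in addition be a $\ZZ_2$-homology sphere or have intersection ring $H_*(X;\ZZ_2)$ generated by $H_{2n-1}(X;\ZZ_2)$. We do not identify our $\qm$ with the function constructed there.

The proof runs as follows.

First, we place $X$ as a Lagrangian in a closed manifold in which spheres and disks have zero area and zero index. Blowing up gives a closed monotone manifold $W\supset M$ whose holomorphic spheres all lie in the exceptional divisor. I have not seen this embedding (Proposition~\ref{prop:closed}) in the literature. It combines two familiar devices: real algebraic models of manifolds, and branched covers as a source of symplectically aspherical manifolds (compare Gompf \cite{Go}).

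Second, the class of an exceptional line is, up to a Novikov variable, an idempotent $e$; this is the mod $2$ form of McDuff's observation. A single product formula shows that $e$ is divisible by every class dual to it, and also by $[L]$. The first divisibility gives the quasi-morphism, by the argument of \cite{EP1}. The second gives Lagrangian control, by a general criterion from \cite{EP3}.

Finally, a Hamiltonian loop in $M$ fixes an open subset of $W$. This bounds its spectral invariant and proves Theorem~\ref{thm:descent}.

No result of \cite{La} is used. Beyond textbook material, we quote two classical facts of algebraic geometry and the criterion just mentioned. The latter rests on the spectral estimate of Albers \cite{Al} and Biran--Cornea \cite{BC}, which is an input to Lanzat's proof as well.

\subsection{Organization of the paper}
Section 2 constructs $W$, computes three quantum products, and lists the facts about spectral invariants that we need. Section 3 proves the two theorems. Section 4 records some consequences.

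\section{Symplectic preliminaries}

\subsection{A closed manifold containing $M$}
The two facts from algebraic geometry are these.

\property{Nash--Tognoli} Every closed connected manifold is diffeomorphic to a component of the real locus of a smooth projective variety defined over $\RR$. (Take the nonsingular algebraic model of \cite[Theorem 14.1.10]{BCR} and resolve the singularities of its projective closure \cite{Hi}.)

\property{Kleiman} Let a connected complex algebraic group $G$ act transitively on a variety $Q$. Let $V\subset Q$ be a smooth subvariety and $g:Y\to Q$ a morphism from a smooth variety. Then $g$ is transverse to $\gamma V$ for all $\gamma$ in a non-empty Zariski open subset of $G$ \cite{Kl}.

\begin{prop}\label{prop:closed}
The manifold $X$ embeds as a Lagrangian in a closed connected symplectic manifold $(N,\sigma)$ such that $[\sigma]$ and $c_1$ vanish on $\pi_2(N)$, and area and Maslov index vanish on $\pi_2(N,X)$.
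\end{prop}

\begin{proof}
\step1 Realize $X$ as a component of $V(\RR)$, where $V$ is smooth and projective of complex dimension $m$. For large $d$, the line bundles $A_1=\cO_V(d)$ and $A_2=K_V\otimes\cO_V(d)$ are very ample and defined over $\RR$. The complete linear systems of $A_1^{\otimes2}$ and $A_2^{\otimes2}$ give a real embedding
$$V\subset Q:=\CP^{r_1}\times\CP^{r_2}.$$
The class $2c_1(TV)=2c_1(A_1)-2c_1(A_2)$ extends to $Q$. Also, summing the squares of a real basis of sections of $A_i$ gives a section of $A_i^{\otimes2}$ with no real zeros. Hence $X$ lies in an affine chart $\RR^{r_1}\times\RR^{r_2}$ of $Q(\RR)$.

\step2 Let $Y$ be the torus $(\CC/\ZZ[i])^{r_1+r_2}$. Define $g:Y\to Q$ by applying the Weierstrass function $\wp$ to each coordinate and then using the maps $(\CP^1)^{r_i}\to\mathrm{Sym}^{r_i}\CP^1=\CP^{r_i}$. This morphism commutes with complex conjugation. It is a local biholomorphism at any point whose coordinates are distinct numbers in $(0,\frac12)$. So over some non-empty open set $O\subset Q(\RR)$ it has a smooth section with values in $Y(\RR)$.

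Let $G=GL_{r_1+1}\times GL_{r_2+1}$. Dilations and translations of the affine chart can move $X$ into $O$. Thus the set of $\gamma\in G(\RR)$ with $\gamma X\subset O$ is open and non-empty, hence Zariski dense in $G$. By Kleiman's theorem, $g$ is transverse to $\gamma V$ for one such $\gamma$. Replace $V$ by $\gamma V$, and identify $X$ with its lift to $Y(\RR)$.

\step3 Let $N$ be the component of $g^{-1}(V)$ containing $X$, and let $\sigma$ be the restriction of the flat K\"ahler form of $Y$. Then $N$ is a closed complex submanifold of dimension $m$. Conjugation is an anti-symplectic involution of $N$ that fixes $X$ pointwise, so $X$ is Lagrangian. Since $TY$ is trivial and the normal bundle of $N$ is pulled back from that of $V$,
$$c_1(TN)=g^*\big(c_1(TV)-c_1(TQ)|_V\big).$$
By Step 1, $2c_1(TN)$ extends to $Y$, and so does $[\sigma]$. As $\pi_2(Y)=0$, both classes vanish on $\pi_2(N)$. A disk $u$ with boundary on $X$ and its conjugate glue to a sphere, which has area $2\sigma(u)$ and Chern number equal to the Maslov index of $u$. So these vanish too.
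\end{proof}

Multiply $\sigma$ by a constant so large that a Weinstein neighborhood of $X$ contains $\DD^*X$. Choose a compatible almost complex structure on $N$ that is standard on $B$. Let $\beta:(W,J)\to N$ be the complex blow-up at the center of $B$, and let $E\cong\CP^{m-1}$ be the exceptional divisor.

The symplectic blow-up is realized on $W$ by the following $J$-compatible form $\omega$ (see \cite{MP}, \cite{Ri}). Outside $B$ it equals $\sigma$. On $B\smallsetminus\{0\}$ it is the pull-back of $\sigma$ by a radial diffeomorphism onto $B\smallsetminus B(\delta)$, which is the identity near $\partial B$ and sends radius $r$ to $\sqrt{r^2+\delta/\pi}$ near $0$. It extends over $E$, and lines in $E$ have area $\delta$. Thus
$$L\subset M=\beta^{-1}(\DD^*X)\subset W.$$

Homology has coefficients in $\ZZ_2$ unless stated otherwise. For $1\le k\le m-1$, let $P_k\in H_{2k}(W)$ be the class of a linear subspace $\CP^k\subset E$.

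\begin{lem}\label{lem:W}\mbox{}
\begin{itemize}
\item[$(i)$] $W$ and $L$ are monotone. More precisely, $(\omega,c_1)$ maps $\pi_2(W)$ onto $\ZZ\cdot(\delta,m-1)$, and area and Maslov index map $\pi_2(W,L)$ onto $\ZZ\cdot(\delta/2,m-1)$.
\item[$(ii)$] Every non-constant $J$-holomorphic sphere lies in $E$.
\item[$(iii)$] $[L]\cdot P_n=1$.
\end{itemize}
\end{lem}

\begin{proof}
$(i)$ The pair $(\partial B,\partial B\cap X)=(S^{2m-1},S^{m-1})$ has no homology in degrees $1$ and $2$. The Mayer--Vietoris sequence therefore gives
$$H_2(W,L;\ZZ)=H_2(N,X;\ZZ)\oplus H_2(\CP^{m-1},\RP^{m-1};\ZZ),$$
where the first projection is $\beta_*$. The first summand is represented by chains outside $B$, where area and Maslov class agree with those of $N$. By Proposition~\ref{prop:closed}, the first component of a disk contributes nothing to either. The second summand is generated by half of a real line. A line has area $\delta$ and Chern number $m-1$, so this half has area $\delta/2$ and Maslov index $m-1$. Spheres are treated in the same way, using $H_2(W;\ZZ)=H_2(N;\ZZ)\oplus H_2(E;\ZZ)$.

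$(ii)$ The image of such a sphere under $\beta$ is holomorphic and has zero area, so it is a point.

$(iii)$ There is an orthogonal splitting $H_m(W)=H_m(N)\oplus\ZZ_2P_n$ with $P_n\cdot P_n=1$. In it, $[L]=[X]+\epsilon P_n$ with $\epsilon=[L]\cdot P_n$. The self-intersection of a Lagrangian is its Euler characteristic mod $2$, so $\chi(L)\equiv\chi(X)+\epsilon$. On the other hand, $\chi(L)=\chi(X\#\RP^{2n})=\chi(X)-1$.
\end{proof}

\subsection{Quantum homology}
Let $QH_*=H_*(W)\otimes\ZZ_2[T,T^{-1}]$, where $\deg T=-2(m-1)$. The quantum product \cite[Chapter 11]{MS} has degree $-2m$. For $a,b\in H_*(W)$ it is
$$a*b=a\cap b+\sum_{k\ge1}(a*b)_k\,T^k,$$
where $(a*b)_k\cdot x$ is the mod $2$ Gromov--Witten count of spheres of area $k\delta$ through $a$, $b$ and $x$.

\begin{lem}\label{lem:products}\mbox{}
\begin{itemize}
\item[$(i)$] $[pt]*P_2=0$.
\item[$(ii)$] If $1\le k\le m-2$ and $a\in H_{2m-2k}(W)$ satisfies $a\cdot P_k=1$, then $a*P_{k+1}=P_1$.
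\item[$(iii)$] $P_1*P_1=TP_1$.
\end{itemize}
\end{lem}

\begin{proof}
Fix a point outside $E$ and an integer $k\ge1$. By Lemma~\ref{lem:W}$(ii)$ and Gromov compactness, no sphere of area $k\delta$ passes through this point, for any almost complex structure close to $J$. So every count of non-constant spheres with a point constraint vanishes. This proves $(i)$. It also shows that no $(a*b)_k$ with $k\ge1$ has a component in $H_{2m}(W)$.

In $(ii)$, the product lies in $QH_2=H_2(W)\oplus TH_{2m}(W)$, so it equals the classical product $a\cap P_{k+1}$. The Poincar\'e dual of $a$ restricts on $E$ to the $k$-th power of the hyperplane class, because $a\cdot P_k=1$. Hence $a\cap P_{k+1}=P_1$.

In $(iii)$, the product lies in $TH_2(W)\oplus T^2H_{2m}(W)$, so only spheres of area $\delta$ contribute. For $J$ these are the lines in $E$. Their area is minimal, so there is no bubbling. They are regular, since $TW$ restricts to a line as $\cO(2)\oplus\cO(1)^{m-2}\oplus\cO(-1)$ \cite[Lemma 3.3.1]{MS}. We may therefore count with $J$.

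A smooth section of the normal bundle $\cO(-1)$ of $E$ over a line can be chosen with a single transverse zero. In this way, represent $P_1$ by two spheres that meet $E$ transversely, each in one point, the two points being distinct. Exactly one line joins these points. It is cut out transversely, because evaluation at two marked points is a submersion onto the complement of the diagonal in $E\times E$. This line meets a generic cycle $x$ of codimension two in $P_1\cdot x$ points mod $2$. Thus $(P_1*P_1)_1=P_1$.
\end{proof}

\subsection{Spectral invariants}
Let $\cH$ be the set of smooth Hamiltonians $[0,1]\times W\to\RR$. It is a group under
$$(H\#K)_t=H_t+K_t\circ(\phi_H^t)^{-1},$$
which corresponds to composition of flows. We write $H^{\#k}$ for powers and $\overline H$ for the inverse. Extension by zero identifies the compactly supported Hamiltonians on $M$ with a subgroup $\cH_c\subset\cH$.

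The action of a $1$-periodic orbit $x$ with capping disk $u$ is $\int_0^1H_t(x(t))\,dt-\int u^*\omega$. (A change of time parameter makes any $H$ periodic and affects nothing below.) Capped orbits are graded by the Conley--Zehnder index, normalized so that a critical point of a $C^2$-small Morse function, with constant cap, has degree equal to its Morse index. By Lemma~\ref{lem:W}$(i)$, a change of cap shifts the pair (degree, action) by an integer multiple of $(2(m-1),\delta)$.

Since $W$ is closed and monotone, the spectral invariants $c(a,H)\in\RR$, for $0\ne a\in QH_*$ and $H\in\cH$, have their standard properties; see \cite{Oh}, \cite[Section 12.4]{MS} and \cite[Section 3]{EP3}. For duality see \cite{EP1} and, over an arbitrary field, \cite[Corollary 1.4]{Us}.

\property{Spectrality} $c(a,H)$ lies in the action spectrum of $H$, which has measure zero. For non-degenerate $H$ and $a\in QH_k$, it is the action of a capped orbit of degree $k$.
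\property{Continuity} $c(a,H)-c(a,K)\le\int_0^1\max_W(H_t-K_t)\,dt$.
\property{Normalization} $c(T^{-k}a,0)=k\delta$ for $0\neq a\in H_*(W)$.
\property{Invariance} $c(a,H)$ depends only on $\til\phi_H\in\tHam(W)$ and on $\int_0^1\!\int_WH_t\,\omega^m dt$. It is unchanged when $H$ is composed with an element of $\Symp^0(W)$.
\property{Triangle inequality} $c(a*b,H\#K)\le c(a,H)+c(b,K)$ whenever $a*b\neq0$.
\property{Poincar\'e duality} Put $\Pi(\sum a_iT^i,\sum b_jT^j)=\sum_i a_i\cdot b_{-i}$. For $a\in QH_{2m}$,
$$c(a,\overline H)=-\inf\{c(b,H)\mid b\in QH_0,\ \Pi(a,b)\ne0\}.$$

We also need the following criterion, valid in any closed monotone manifold.

\begin{thm}[{\cite[Theorem 1.18]{EP3}}]\label{thm:EP}
Let $L$ be a closed monotone Lagrangian with minimal Maslov number at least $2$. Suppose that its class $[L]\in H_*(W;\ZZ_2)$ divides a non-zero idempotent $e$ in $QH_*$. Then $L$ is superheavy with respect to $e$, that is,
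$$\lim_{k\to\infty}\frac{c(e,kF)}{k}\le\max_LF\quad\text{for all }F\in C^\infty(W).$$
\end{thm}

The coefficient ring in \cite{EP3} is an extension of ours. Over it, the filtered Floer complex is a completed direct sum of shifted copies of our complex, so the spectral invariants of our classes are the same.

\section{Quasi-morphisms and quasi-states}

\subsection{Quasi-morphisms}
By Lemma~\ref{lem:products}$(iii)$, the class
$$e:=T^{-1}P_1\in QH_{2m}$$
is an idempotent. It is non-zero since $P_1\cdot[E]=1$. Put $c(H):=c(e,H)$.

\begin{thm}\label{thm:qm}
For all $H,K\in\cH$,
$$c(H)+c(K)-2\delta\le c(H\#K)\le c(H)+c(K).$$
\end{thm}

\begin{proof}
The upper bound is the triangle inequality for $e*e=e$. For the lower bound, take $b\in QH_0$ with $\Pi(e,b)\ne0$. By degree, $b=\epsilon[pt]+Ta$ with $a\in H_{2m-2}(W)$, and the condition on $b$ says that $a\cdot P_1=1$. Lemma~\ref{lem:products}$(i)$ and $(ii)$ give
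$$b*T^{-2}P_2=e.$$
Hence $c(H)\le c(b,H)+c(T^{-2}P_2,0)=c(b,H)+2\delta$. Taking the infimum over $b$ and using duality, we get $c(H)+c(\overline H)\le2\delta$. It remains to combine this with $c(K)\le c(\overline H)+c(H\#K)$.
\end{proof}

Consequently, the homogenization
$$\qm(H):=\lim_{k\to\infty}\frac{c(H^{\#k})}{k}$$
is a homogeneous quasi-morphism on $\cH$. It satisfies $c-2\delta\le\qm\le c$, so $D(\qm)\le4\delta$.

\begin{cor}\label{cor:qm}\mbox{}
\begin{itemize}
\item[$(i)$] $\qm(H)-\qm(K)\le\int_0^1\max_W(H_t-K_t)\,dt$ for all $H,K\in\cH$.
\item[$(ii)$] If $H\in\cH_c$ and all $H_t$ are supported in a displaceable set $U\subset M$, then $\qm(H)=0$.
\end{itemize}
\end{cor}

\begin{proof}
$(i)$ Change the time parameter so that $H$ and $K$ vanish near $t=0,1$, and extend them periodically. By invariance, $c(H^{\#k})$ is the spectral invariant of the $k$-fold concatenation $kH_{kt}$, and likewise for $K$. Apply continuity to the two concatenations and divide by $k$.

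$(ii)$ We use Ostrover's argument \cite{Os}. Let $\phi^1_K$ displace $U$, where $K\in\cH_c$. For every $\lambda\in[0,1]$, the map $\phi^1_K\phi^1_{\lambda H}$ has no fixed point in $U$. So $K\#\lambda H$ has the same $1$-periodic orbits as $K$, with the same actions. Spectrality and continuity force $c(K\#H)=c(K)$, and Theorem~\ref{thm:qm} then gives $0\le c(H)\le2\delta$. The same bound holds for every $H^{\#k}$.
\end{proof}

\subsection{Symplectic quasi-states}
Extend a smooth $F\in C_{cc}(M)$ to $W$ by the constant $\fn_F$, and set $\zeta(F):=\qm(F)$. By Corollary~\ref{cor:qm}$(i)$,
$$\zeta(F)=\fn_F+\qm(F-\fn_F)\quad\text{and}\quad\zeta(F)-\zeta(G)\le\max_M(F-G).$$
In particular, $\zeta$ extends by continuity to $C_{cc}(M)$, and the inequality persists.

\begin{thm}\label{thm:qs}
The functional $\zeta$ is a symplectic quasi-state.
\end{thm}

\begin{proof}
We check the axioms of Definition~\ref{def:qs}, as in \cite{EP2}. The two formulas above give normalization and monotonicity. Vanishing follows from Corollary~\ref{cor:qm}$(ii)$; for continuous $F$, approximate $F-\fn_F$ by smooth functions supported in a displaceable neighborhood of its support. Elements of $\Symp_c^0(M,\omega)$ extend by the identity to elements of $\Symp^0(W)$, which gives invariance.

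If $\{F,G\}=0$, then $F\#G=F+G=G\#F$. A homogeneous quasi-morphism is additive on commuting elements, so $\zeta(F+G)=\zeta(F)+\zeta(G)$. It follows that $\zeta(\lambda F)=\lambda\zeta(F)$ for rational $\lambda$, and by continuity for all real $\lambda$.
\end{proof}

\subsection{Non-triviality of $\qm$ and $\zeta$}

\begin{thm}\label{thm:control}
For every $H\in\cH$,
$$\int_0^1\min_LH_t\,dt\le\qm(H)\le\int_0^1\max_LH_t\,dt.$$
\end{thm}

\begin{proof}
Since $n>1$, we have $n\le m-2$. By Lemma~\ref{lem:W}$(iii)$, we may apply Lemma~\ref{lem:products}$(ii)$ with $k=n$ and $a=[L]$. This gives
$$[L]*T^{-1}P_{n+1}=e.$$
The Lagrangian $L$ is monotone with minimal Maslov number $m-1\ge3$, so Theorem~\ref{thm:EP} applies. If $F\in C^\infty(W)$ vanishes on $L$, it yields $\qm(\pm F)\le0$, and therefore $\qm(F)=0$.

Now let $r(t)$ be a smooth function with $r(t)>\max_LH_t$ for all $t$. Choose $F\ge0$ vanishing on $L$ and so large away from $L$ that $H_t-F\le r(t)$. Corollary~\ref{cor:qm}$(i)$ gives $\qm(H)\le\int_0^1r(t)\,dt$. This proves the upper bound, and the lower bound is symmetric.
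\end{proof}

\begin{cor}\label{cor:nontrivial}
The functional $\zeta$ is not linear, and the restriction of $\qm$ to $\cH_c$ is not a homomorphism.
\end{cor}

\begin{proof}
Take a smooth compactly supported function equal to $1$ on $L$. By Theorem~\ref{thm:control}, $\zeta$ takes the value $1$ on it. A fine partition of unity writes it as a finite sum of functions with displaceable supports, and $\zeta$ vanishes on each of these. So there are smooth compactly supported $F,G$ with $\zeta(F+G)\ne\zeta(F)+\zeta(G)$.

As $\lambda\to0$, we have $\lambda F\#\lambda G=\lambda(F+G)+O(\lambda^2)$ uniformly. By Corollary~\ref{cor:qm}$(i)$,
$$\qm(\lambda F\#\lambda G)-\qm(\lambda F)-\qm(\lambda G)=\lambda\big(\zeta(F+G)-\zeta(F)-\zeta(G)\big)+O(\lambda^2),$$
which is non-zero for small $\lambda>0$.
\end{proof}

\subsection{Descent of $\qm$ to $\Ham_c(M,\omega)$}
The next proof amounts to the vanishing of Polterovich's action--Maslov homomorphism \cite{Po} on loops that fix an open set.

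\begin{prop}\label{prop:loops}
If $H\in\cH_c$ and $\phi_H^1=\id$, then $0\le c(H)\le\delta$.
\end{prop}

\begin{proof}
Fix $x_0\in W\smallsetminus M$. Given $x\in W$, join $x_0$ to $x$ by a path $\gamma$, and cap the orbit $\phi^t_H(x)$ by the disk $(s,t)\mapsto\phi_H^t(\gamma(s))$. As $x$ moves along $\gamma$, these capped orbits form a path of critical points of the action functional, so their action is constant. The Maslov index of the loop $d\phi_H^t(x)$, in the trivialization given by the cap, is constant as well. Both numbers are zero at $x_0$, and hence at $x$.

Let $f$ be a $C^2$-small Morse function on $W$. Then $H\#f$ is non-degenerate, and its $1$-periodic orbits are the loops $\phi_H^t(x)$ with $x$ a critical point of $f$. With the cap above, such an orbit has action $f(x)$ and degree $\ind_fx$. With any other cap, it has action $f(x)+k\delta$ and degree $\ind_fx+2k(m-1)$ for some $k\in\ZZ$. This degree can equal $2m$ only for $k=0$ or $k=1$. By spectrality, $\min f\le c(H\#f)\le\max f+\delta$. Now let $f\to0$.
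\end{proof}

\begin{proof}[\textbf{Proof of Theorems~\ref{thm:main} and~\ref{thm:descent}}]
Let $\mathcal K$ be the kernel of the surjective homomorphism $\cH_c\to\Ham_c(M,\omega)$, $H\mapsto\phi^1_H$. By Proposition~\ref{prop:loops}, $\qm$ vanishes on $\mathcal K$. If $H\in\cH_c$ and $K\in\mathcal K$, then $(H\#K)^{\#k}\in H^{\#k}\#\mathcal K$, since $\mathcal K$ is normal. Hence
$$k\,|\qm(H\#K)-\qm(H)|\le D(\qm)\quad\text{for all }k\ge1,$$
so $\qm(H)$ depends only on $\phi_H^1$.

Thus $\qm$ defines a homogeneous quasi-morphism on $\Ham_c(M,\omega)$, and by composition one on $\tHam_c(M,\omega)$, each of defect at most $4\delta$. The remaining assertions are Corollary~\ref{cor:qm}, Theorems~\ref{thm:qs} and~\ref{thm:control}, and Corollary~\ref{cor:nontrivial}.
\end{proof}

\begin{rem}
Both theorems also hold for the blow-up of the whole of $T^*X$. Indeed, let $\qm_k$ be the quasi-morphism for the disk bundle of radius $k$. For each compactly supported $H$, the numbers $\qm_k(H)$ are defined for large $k$ and are bounded by stability. The defects are bounded by $4\delta$. The limit along a non-principal ultrafilter is therefore a homogeneous quasi-morphism. It inherits descent, stability, vanishing, Lagrangian control and the quasi-state axioms, and the proof of Corollary~\ref{cor:nontrivial} applies to it unchanged.
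\end{rem}

\section{Applications}
The applications to $M$ in \cite[Section 4]{La} rest on the properties listed in Theorems~\ref{thm:main} and~\ref{thm:descent}, so they no longer require a hypothesis on $H_*(X)$. Here are three of them.

\begin{cor}
Let $F$ be a smooth compactly supported function on $M$ with $F|_L=1$, and let $t>0$.
\begin{itemize}
\item[$(i)$] The Hofer norm of $\phi_F^t$ is at least $t$. In particular, $\Ham_c(M,\omega)$ has infinite Hofer diameter.
\item[$(ii)$] If $\phi_F^t$ is a product of $k$ diffeomorphisms, each generated by a Hamiltonian supported in a displaceable set, then $k\ge1+t/(4\delta)$.
\item[$(iii)$] No element of $\Symp_c^0(M,\omega)$ displaces $L$.
\end{itemize}
\end{cor}

\begin{proof}
Lagrangian control gives $\qm(\phi_F^t)=t$. Stability bounds $|\qm|$ by the Hofer norm, which proves $(i)$. In $(ii)$, $\qm$ vanishes on each factor, so $t\le(k-1)D(\qm)$. If $\psi\in\Symp_c^0(M,\omega)$ displaced $L$, we could choose $F$ vanishing on $\psi(L)$, and then $1=\zeta(F)=\zeta(F\circ\psi)=0$.
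\end{proof}

\end{document}
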